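\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\lcg}{LC_{g}(\R^{n})}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{Vol}

\title{Functional $M$-Positions via the Proximal Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Artstein-Avidan and
Slomka that every centered geometric log-concave function has an $M$-position
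with a universal constant. The position is provided by Brouwer's theorem, and
the main estimate follows from Bessel's inequality and a change of variables.
Milman's $M$-ellipsoid theorem and the reverse Santal\'o inequality are not
used, and are recovered as consequences.
\end{abstract}

\noindent\textbf{Keywords}: $M$-position, log-concave functions, covering
numbers, proximal map, reverse Santal\'o inequality.

\section{Introduction}

\subsection{Background and Motivation}

V.~Milman \cite{Mil86} proved that, as far as covering numbers and volumes of
Minkowski sums are concerned, a symmetric convex body in $\R^{n}$ behaves like
an ellipsoid, up to factors $C^{n}$. Artstein-Avidan and Slomka \cite{AS}
introduced covering numbers for functions and established the corresponding
theorem for log-concave functions, with gaussians in place of ellipsoids.

They gave two proofs. One starts from Milman's theorem, and the other from the
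functional reverse Brunn--Minkowski inequality of Klartag and V.~Milman
\cite{KM}. Both also use the functional Santal\'o inequality and its reverse,
a functional Rogers--Shephard inequality, and the duality between covering and
separation. The closing remark of \cite{AS} asks for a proof which does not
rely on the theorem for bodies. The regular covering estimates obtained later
by Giannopoulos and Tziotziou \cite{GT} also rest on $M$-positions of bodies.

For bodies several routes are known: through the local theory of Banach spaces
\cite{Mil86,Pis}, through perturbations with bounded isotropic constant
\cite{Kla,GPV}, and through stochastic localization \cite{PP}. By an
observation of Ball \cite{Ball}, one may also start from the slicing theorem of
Klartag and Lehec \cite{KL}. The latter now has a short proof, due to Kipp and
E.~Milman \cite{KiM}, which uses the Brenier map, Caffarelli's regularity and
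contraction theorems, and the twice differentiated Monge--Amp\`ere equation.

In this note we prove the functional theorem directly. Beyond calculus and
basic convexity we use only Brouwer's fixed point theorem, Bessel's inequality,
and the fact that gaussians maximize entropy for a given covariance. The main
estimate treats a function and its dual at once, and no reduction to even
functions is needed.

\subsection{Definitions}

Let $\lcg$ be the class of \emph{geometric log-concave functions}
$f=e^{-\varphi}$, where $\varphi:\R^{n}\to[0,\infty]$ is convex and lower
semi-continuous, $\varphi(0)=0$, and $0<\int f<\infty$. We call $f$
\emph{centered} if $\int xf(x)\,dx=0$. The dual of any function
$f=e^{-\varphi}$ is
\[
f^{*}=e^{-\Leg\varphi},\qquad
\Leg\varphi(y)=\sup_{x}\big(\ip xy-\varphi(x)\big).
\]
We put $g_{0}(x)=e^{-|x|^{2}/2}$, so that $g_{0}^{*}=g_{0}$. A \emph{gaussian}
is a function $g_{0}\circ T$ with $T\in GL_{n}$. As in \cite{AS}, the covering
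number and the sup-convolution are
\[
N(u,v)=\inf\{\mu(\R^{n}):\mu*v\ge u\},\qquad
(u\star v)(x)=\sup_{z}u(x-z)v(z),
\]
where $\mu$ ranges over non-negative Borel measures.

Throughout, $G$ is a standard gaussian random vector in $\R^{n}$, $DP$ is the
Jacobian matrix of a map $P$, and inequalities between symmetric matrices are
meant in the sense of quadratic forms.

\subsection{Main Results}

\subsubsection{Functional $M$-position}

Our aim is to prove \cite[Theorem 1.7]{AS}, which is the first part of the
following statement.

\begin{thm}\label{thm:main}
There is a universal constant $C>0$ with the following property. For every $n$
and every centered $f\in\lcg$ there is $T\in GL_{n}$ such that
$\tilde f=f\circ T$ satisfies $\int\tilde f=(2\pi)^{n/2}$,
\begin{equation}\label{eq:cov}
\max\{N(\tilde f,g_{0}),\,N(\tilde f^{*},g_{0}),\,
N(g_{0},\tilde f),\,N(g_{0},\tilde f^{*})\}\le C^{n},
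\end{equation}
and, for every $h\in\lcg$ and both $u=\tilde f$ and $u=\tilde f^{*}$,
\begin{equation}\label{eq:vol}
C^{-n}\int g_{0}\star h\le\int u\star h\le C^{n}\int g_{0}\star h.
\end{equation}
More generally, if $s\ge2\pi$, the conclusion holds with
$C=2\cdot60^{4}s^{2}$ for every $f\in\lcg$, centered or not, such that
$\int f\int f^{*}\le s^{n}$.
\end{thm}

The statement printed in \cite{AS} omits the word ``centered'' and the tildes
inside the integrals. The form above is the one proved in Section 6 there.
Some assumption is needed, and the one in our last sentence is necessary as
well as sufficient; see Remark \ref{rem:centering}.

\subsubsection{A volume estimate}

We deduce Theorem \ref{thm:main} from a lower bound for
\[
J(f,g)=\int fg\cdot\int f^{*}g^{*}.
\]

\begin{thm}\label{thm:overlap}
Let $f\in\lcg$ with $\int f^{*}<\infty$. Then $J(f,g)\ge60^{-2n}$ for some
gaussian $g$.
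\end{thm}

The idea is as follows. Moreau's decomposition writes each $z\in\R^{n}$ as
$P(z)+Q(z)$, where $f$ is large at $P(z)$ and $f^{*}$ is large at $Q(z)$. We
choose a position in which the splitting is even on average, that is,
$\E DP(G)=\E DQ(G)=I/2$. The Jacobian determinant of $P$ may still be tiny.
However, that of the averaged map $x\mapsto\int_{0}^{1}\E P(G+tx)\,dt$ is at
least $(12e)^{-n}$ on a cube of volume one. By log-concavity, $f$ remains large
on the image of this cube. The same applies to $Q$ and $f^{*}$.

Several ingredients come from earlier work. The decomposition is due to Moreau
\cite{Mor}. When $\varphi$ is the square of a norm, our position appears in the
work of Friedland \cite[Theorem 1.1 and Section 3.1]{Fri} on Banach--Mazur
distances, where it is also obtained from Brouwer's theorem. The analogous
normalization of the Brenier map is used in \cite{KiM}. Estimating a volume by
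the Jacobian of a gradient map follows Klartag \cite{Kla}, and Lemma
\ref{lem:santalo} is a version of his argument; see also \cite{GPV}. Eigenvalue
bounds at varying scales, for covariance matrices of tilted measures, appear in
\cite{BP,PP}. Lemma \ref{lem:cover} and its proof are taken from \cite{AS}.
The step which we believe to be new is Lemma \ref{lem:key}, which turns the
position into a volume bound.

Section \ref{sec:basic} collects standard facts, and Section \ref{sec:volume}
contains three volume bounds. In Section \ref{sec:position} we construct the
position and prove the two theorems.

\section{Basic identities and inequalities}\label{sec:basic}

\subsubsection*{Linear transformations}

\begin{fact}\label{fact:linear}
For $T\in GL_{n}$ one has $(f\circ T)^{*}=f^{*}\circ(T^{t})^{-1}$. Hence
$\int f\int f^{*}$ and $J(f,g)$ are unchanged when $f,g$ are replaced by
$f\circ T,g\circ T$. In particular, $\int g\int g^{*}=(2\pi)^{n}$ for every
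gaussian $g$.
\end{fact}

\begin{fact}\label{fact:dilate}
If $u,v\in\lcg$ and $r>0$, then
$\int u(x)v(x/r)\,dx\ge\min\{1,r\}^{n}\int uv$.
\end{fact}

\begin{proof}
Both functions are non-increasing along rays from the origin. For $r\ge1$ use
$v(x/r)\ge v(x)$. For $r<1$ substitute $x=ry$ and use $u(ry)\ge u(y)$.
\end{proof}

\subsubsection*{Growth}

\begin{fact}\label{fact:growth}
Let $f=e^{-\varphi}\in\lcg$. Then $\varphi(x)\ge a|x|-b$ for some $a,b>0$. If
$\int f^{*}<\infty$, then $f^{*}\in\lcg$ and $\varphi$ is bounded near the
origin.
\end{fact}

\begin{proof}
For large $b$ the convex set $\{\varphi\le b\}$ has finite positive volume, so
it lies in some ball $\{|x|<R\}$. By convexity $\varphi(x)\ge b|x|/R$ outside
this ball, and we take $a=b/R$. It follows that $\Leg\varphi(y)\le b$ for
$|y|\le a$, so $\int f^{*}>0$. Also $\Leg\varphi\ge0=\Leg\varphi(0)$. Thus, if
$f^{*}$ is integrable, it belongs to $\lcg$, and the same argument applied to
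$f^{*}$ bounds $\varphi=\Leg\Leg\varphi$ near the origin.
\end{proof}

\subsubsection*{Moreau's decomposition}

Call $\psi\in C^{2}(\R^{n})$ \emph{regular} if
$\beta^{-1}I\le\nabla^{2}\psi\le\beta I$ for some $\beta\ge1$. In this case
$x\mapsto x+\nabla\psi(x)$ is the gradient of a strongly convex $C^{2}$
function, and hence a $C^{1}$ diffeomorphism of $\R^{n}$. Its inverse $P$ is
the \emph{proximal map} of $\psi$.

\begin{fact}\label{fact:moreau}
Let $\psi$ be regular with proximal map $P$, and let $Q(z)=z-P(z)$. Then
$DP(z)=\big(I+\nabla^{2}\psi(P(z))\big)^{-1}$, so that $DP$ and $DQ$ are
symmetric and lie between $0$ and $I$. Moreover, for $x=P(z)$ and $y=Q(z)$,
\begin{equation}\label{eq:moreau}
\Big(\psi(x)+\frac{|x|^{2}}{2}\Big)
+\Big(\Leg\psi(y)+\frac{|y|^{2}}{2}\Big)=\frac{|z|^{2}}{2}.
\end{equation}
\end{fact}

\begin{proof}
The formula for $DP$ is the derivative of an inverse map. Since
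$y=\nabla\psi(x)$, we have $\psi(x)+\Leg\psi(y)=\ip xy$, and \eqref{eq:moreau}
follows from $x+y=z$.
\end{proof}

\section{Volume bounds}\label{sec:volume}

We begin with the main estimate.

\begin{lem}\label{lem:key}
Let $P:\R^{n}\to\R^{n}$ be a $C^{1}$ map such that $DP$ is symmetric,
$0\le DP\le I$, and $\E DP(G)=I/2$. If $V:\R^{n}\to\R$ is convex and
$V(P(z))\le|z|^{2}/2$ for all $z$, then
\[
\int e^{-V}\ge57^{-n}.
\]
\end{lem}

\begin{proof}
Let $H(y)=\E DP(G+y)$. This matrix is positive semi-definite and continuous in
$y$, and $H(0)=I/2$. The map $P$ is $1$-Lipschitz, and gaussian integration by
parts gives $H_{ij}(y)=\E[P_{i}(G+y)G_{j}]$. Since $G_{1},\dots,G_{n}$ are
orthonormal in $L^{2}$, we may apply Bessel's inequality to
$P_{i}(G+y)-P_{i}(G)$. Summing over $i$, we bound the Hilbert--Schmidt norm:
\begin{equation}\label{eq:bessel}
\|H(y)-I/2\|_{HS}^{2}\le\E|P(G+y)-P(G)|^{2}\le|y|^{2}.
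\end{equation}
Define
\[
S(x)=\int_{0}^{1}\E P(G+tx)\,dt,\qquad\text{so that}\qquad
DS(x)=\int_{0}^{1}tH(tx)\,dt.
\]
As $H(tx)$ is positive definite for small $t$, so is $DS(x)$. Hence
$\ip{S(x)-S(x')}{x-x'}>0$ for $x\ne x'$, and $S$ is injective.

Fix $x\in[-\frac12,\frac12]^{n}$, so that $|x|\le\sqrt n/2$. Let
$\lambda_{1}\le\dots\le\lambda_{n}$ be the eigenvalues of $DS(x)$, and let
$\Pi$ be the orthogonal projection onto the span of the first $j$ vectors in a
corresponding orthonormal eigenbasis. The number $\tr(\Pi H(tx))$ is always
non-negative. By \eqref{eq:bessel} and $\|\Pi\|_{HS}=\sqrt j$, it is also at
least $(j-t\sqrt{jn})/2$. Therefore
\[
j\lambda_{j}\ge\tr\big(\Pi\,DS(x)\big)
\ge\int_{0}^{\sqrt{j/n}}t\,\frac{j-t\sqrt{jn}}{2}\,dt=\frac{j^{2}}{12n}.
\]
Multiplying over $j$, we get $\det DS(x)\ge n!/(12n)^{n}\ge(12e)^{-n}$. On the
other hand, by Jensen's inequality,
\[
V(S(x))\le\int_{0}^{1}\frac{\E|G+tx|^{2}}{2}\,dt
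=\frac n2+\frac{|x|^{2}}{6}\le\frac{13n}{24}.
\]
A change of variables now gives
\[
\int e^{-V}\ge\int_{[-\frac12,\frac12]^{n}}e^{-V(S(x))}\det DS(x)\,dx
\ge\big(12e^{37/24}\big)^{-n}\ge57^{-n}.\qedhere
\]
\end{proof}

The second bound passes from integrals of products to covering numbers and
sup-convolutions.

\begin{lem}\label{lem:cover}
Let $u,v\in\lcg$, at least one of them even, with $\int uv>0$. Put
$K=2^{n}\int u\big/\int uv$. Then $N(u,v)\le K$, and
$\int u\star h\le K\int v\star h$ for every $h\in\lcg$.
\end{lem}

\begin{proof}
Let $w(x)=u(x/2)^{2}/\int uv$. Since $u\le1$, we have $\int w\le K$. By
log-concavity $u(\frac{x-y}{2})^{2}\ge u(x)u(-y)$, so
\[
(w*v)(x)\ge u(x)\,\frac{\int u(-y)v(y)\,dy}{\int uv}=u(x).
\]
This proves the first claim. It also shows that for all $x,z$,
\[
u(x-z)h(z)\le\int w(y)\,v(x-y-z)h(z)\,dy\le\big(w*(v\star h)\big)(x).
\]
Take the supremum over $z$ and integrate in $x$. (The sup-convolutions are
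log-concave, hence measurable.)
\end{proof}

The third bound is the only place where centering is used. It is a weak form of
the functional Santal\'o inequality \cite{Ball,AKM}, in which the sharp
constant is $2\pi$. We include a proof to keep the note self-contained.

\begin{lem}\label{lem:santalo}
If $f=e^{-\varphi}\in\lcg$ is centered, then
$\int f\int f^{*}\le(4\pi e)^{n}$.
\end{lem}

\begin{proof}
Let $Z(\xi)=\int f(x)e^{\ip x\xi}dx$. As $f$ is centered, Jensen's inequality
gives $Z\ge\int f$. Let $U$ be the interior of the convex set $\{Z<\infty\}$.
For $\xi\in U$, the probability density $p(x)=f(x)e^{\ip x\xi}/Z(\xi)$ has mean
$m=m(\xi)=\nabla\log Z(\xi)$ and positive definite covariance matrix $Dm$. In
particular, $m$ is injective on $U$. The entropy of $p$ is at most that of a
gaussian density with the same covariance, so by Jensen's inequality again,
\[
\tfrac12\log\big((2\pi e)^{n}\det Dm\big)\ge-\int p\log p
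\ge\varphi(m)-\ip m\xi+\log\int f.
\]
Since $e^{\varphi(m)-\ip{m}{2\xi}}\ge f^{*}(2\xi)$, this yields
\[
f(m(\xi))\det Dm(\xi)\ge(2\pi e)^{-n}\Big(\int f\Big)^{2}f^{*}(2\xi).
\]
If $f^{*}(2\xi)>0$, then $f(x)e^{\ip x\xi}\le\sqrt{f(x)/f^{*}(2\xi)}$ decays
exponentially by Fact \ref{fact:growth}, and so $\xi\in U$. Integrating over
$U$, we therefore obtain $\int f\ge(4\pi e)^{-n}(\int f)^{2}\int f^{*}$.
\end{proof}

\section{$M$-position for functions}\label{sec:position}

\subsection{Balancing the proximal map}

\begin{lem}\label{lem:position}
If $\varphi$ is regular, then there is $T\in GL_{n}$ such that the proximal map
$P$ of $\varphi\circ T$ satisfies $\E DP(G)=I/2$.
\end{lem}

\begin{proof}
For some $\beta\ge1$, all Hessians of $\varphi$ lie in the compact convex set
of symmetric matrices $\mathcal K=\{A:\beta^{-1}I\le A\le\beta I\}$. For
$A\in\mathcal K$, let $T=A^{1/2}$ and let $P_{A}$ be the proximal map of
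$\varphi\circ T$. By Fact \ref{fact:moreau},
\[
\Phi(A):=2T\,\E[DP_{A}(G)]\,T
=\E\bigg[\Big(\frac{A^{-1}+\nabla^{2}\varphi(TP_{A}(G))}{2}\Big)^{-1}\bigg].
\]
The set $\mathcal K$ is closed under inverses and averages, so $\Phi$ maps it
into itself. The point $P_{A}(z)$ is the unique solution $x$ of
$x+T\nabla\varphi(Tx)=z$, and depends continuously on $A$ by the implicit
function theorem. Thus $\Phi$ is continuous, by bounded convergence. Brouwer's
theorem gives $A$ with $\Phi(A)=A=T^{2}$, that is, $\E DP_{A}(G)=I/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
We first show that for every regular $\varphi\ge0$ there is a gaussian $g$ with
\begin{equation}\label{eq:regular}
J(e^{-\varphi},g)\ge e^{-\varphi(0)}\,57^{-2n}.
\end{equation}
Take $T$ from Lemma \ref{lem:position}, put $\psi=\varphi\circ T$, and let
$P,Q$ be as in Fact \ref{fact:moreau}. Then $\E DP(G)=\E DQ(G)=I/2$. In
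\eqref{eq:moreau} the first bracket is non-negative and the second is at least
$-\psi(0)$. Hence Lemma \ref{lem:key} applies to $P$ with
$V=\psi-\psi(0)+|\cdot|^{2}/2$, and to $Q$ with $V=\Leg\psi+|\cdot|^{2}/2$.
Multiplying the two bounds gives $J(e^{-\psi},g_{0})\ge e^{-\psi(0)}57^{-2n}$.
By Fact \ref{fact:linear}, this is \eqref{eq:regular} with
$g=g_{0}\circ T^{-1}$.

The general case follows by approximation. Let $f=e^{-\varphi}$ be as in the
theorem, and for $k\ge1$ put
\[
u_{k}(x)=\inf_{z}\big(\varphi(z)+k|x-z|\big),\qquad
v_{k}(x)=\varphi(x)+\frac{1+|x|^{2}}{k}.
\]
The function $u_{k}$ is non-negative, convex and $k$-Lipschitz. We have
$u_{k}\uparrow\varphi$ by lower semi-continuity, and
$\Leg v_{k}\uparrow\Leg\varphi$ because $v_{k}\downarrow\varphi$. By Fact
\ref{fact:growth}, $\varphi$ grows at least linearly and $v_{1}$ is bounded
near the origin, so both $u_{1}$ and $\Leg v_{1}$ grow at least linearly. By
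dominated convergence,
\[
\eps_{k}:=\int(e^{-u_{k}}-f)+\int(e^{-\Leg v_{k}}-f^{*})\longrightarrow0.
\]
Let $\eta_{k}$ be a smooth even probability density supported in
$\{|x|\le k^{-2}\}$. Then $\varphi_{k}=u_{k}*\eta_{k}+|\cdot|^{2}/k$ is
regular, and $u_{k}\le\varphi_{k}\le v_{k}$. In particular,
$\varphi_{k}(0)\le1/k$ and $\Leg\varphi_{k}\ge\Leg v_{k}$. Let $g_{k}$ be the
gaussian given by \eqref{eq:regular} for $\varphi_{k}$. Since
$g_{k},g_{k}^{*}\le1$,
\[
e^{-1/k}\,57^{-2n}
\le\Big(\int fg_{k}+\eps_{k}\Big)\Big(\int f^{*}g_{k}^{*}+\eps_{k}\Big)
\le J(f,g_{k})+\eps_{k}\Big(\int f+\int f^{*}+\eps_{k}\Big).
\]
Thus $J(f,g_{k})\ge60^{-2n}$ for large $k$.
\end{proof}

\subsection{Existence of functional $M$-position}

It remains to adjust the scale of the gaussian and apply Lemma \ref{lem:cover}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $\int f\int f^{*}\le s^{n}$ with $s\ge2\pi$. For centered $f$ this
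holds with $s=4\pi e$, by Lemma \ref{lem:santalo}. Put $c=60^{-2}$, take $g$
from Theorem \ref{thm:overlap}, and define $r>0$ by $\int f=r^{n}\int g$. Since
$f,f^{*},g,g^{*}\le1$, the bound $J(f,g)\ge c^{n}$ implies
\[
c^{n}\le\int f\int g^{*}=(2\pi r)^{n}\qquad\text{and}\qquad
c^{n}\le\int g\int f^{*}\le(s/r)^{n}.
\]
Hence $\min\{r,1/r\}\ge c/s$. The gaussian $\hat g(x)=g(x/r)$ has the same
integral as $f$, and $\hat g^{*}(y)=g^{*}(ry)$. Applying Fact \ref{fact:dilate}
to both factors of $J$, we get
\[
J(f,\hat g)\ge\min\{r,1/r\}^{n}J(f,g)\ge(c^{2}/s)^{n}.
\]
Choose $T$ with $\hat g\circ T=g_{0}$, and let $\tilde f=f\circ T$. Then
$\int\tilde f=(2\pi)^{n/2}$, and by Fact \ref{fact:linear} each of
$\tilde f,\tilde f^{*},g_{0}$ has integral at most $s^{n}(2\pi)^{-n/2}$. Each
of the two factors of $J(\tilde f,g_{0})=J(f,\hat g)$ is at most
$\int g_{0}=(2\pi)^{n/2}$, so
\[
\min\Big\{\int\tilde fg_{0},\ \int\tilde f^{*}g_{0}\Big\}
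\ge(c^{2}/s)^{n}(2\pi)^{-n/2}.
\]
As $g_{0}$ is even, Lemma \ref{lem:cover} applies to the four pairs in
\eqref{eq:cov}, each time with $K\le(2s^{2}/c^{2})^{n}$. Its two conclusions
are \eqref{eq:cov} and \eqref{eq:vol}, with $C=2\cdot60^{4}s^{2}$.
\end{proof}

\begin{rem}\label{rem:centering}
Integrating $\mu*g_{0}\ge\tilde f^{*}$ shows that
$N(\tilde f^{*},g_{0})\ge\int\tilde f^{*}/\int g_{0}$. The conclusion of
Theorem \ref{thm:main} therefore forces $\int f\int f^{*}\le(2\pi C)^{n}$. This
can fail without centering: for $f(x)=e^{-x}1_{[0,\infty)}(x)$ on $\R$ one has
$f^{*}=1_{(-\infty,1]}$.

Only the upper bounds for $N(\tilde f^{*},g_{0})$ and $\int\tilde f^{*}\star h$
can fail in this way. For any $f\in\lcg$, the even function
$F=f\star f(-\,\cdot)$ satisfies $f\le F$ and $F^{*}\le f^{*}$, and the
functional Rogers--Shephard inequality \cite[Theorem 2.2]{AGJV} states that
$\int F\le4^{n}\int f$. As $\int Ff\ge\int f^{2}\ge2^{-n}\int f$, Lemma
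\ref{lem:cover} applies to the pair $(F,f)$ with $K\le16^{n}$. Covering
measures compose by convolution, so Theorem \ref{thm:main} for $F$ gives all
the other inequalities for $f$. A dilation by a factor in $[1,4]$ then restores
the normalization. By Lemma \ref{lem:cover} for pairs of gaussians, it only
changes the universal constant.
\end{rem}

\begin{rem}
Since $J(f,g)\le\int f\int f^{*}$, Theorem \ref{thm:overlap} gives
$\int f\int f^{*}\ge60^{-2n}$ on $\lcg$. This is the functional form \cite{KM}
of the reverse Santal\'o inequality of Bourgain and V.~Milman \cite{BM}.

To recover Milman's theorem, apply Theorem \ref{thm:main} to the indicator of a
centered convex body, and let $h$ be the indicator of the ball
$B=\{|x|\le\sqrt n\}$. As $h\le e^{n/2}g_{0}$ and
$\int g_{0}\star g_{0}=(4\pi)^{n/2}$, the body has a linear image $L$ with
\[
\vol(L)=(2\pi)^{n/2}\qquad\text{and}\qquad
\vol(L+B)\le(C\sqrt{2e})^{n}\vol(L).
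\]
Since $\vol(B)^{1/n}$ lies between two positive universal constants, $L$ is in
$M$-position.
\end{rem}

\end{document}
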